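\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_{\kappa}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\overline{B}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title[A short proof for the Reifenberg Plateau problem]
{A short proof of the existence of minimizers for the Reifenberg Plateau problem}
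\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang proved that an elliptic energy attains its infimum on the compact subsets
of $\R^n$ that span a given subgroup of the \v{C}ech homology of a compact
boundary, for all dimensions and all coefficient groups. We give a short proof
of the full theorem from textbook results. Polyhedral approximation,
Federer--Fleming projections and the theory of quasiminimal sets are replaced by
one explicit map, which applies a staircase function to each coordinate.
\end{abstract}
\maketitle

\section{Introduction}

To pose a Plateau problem one has to say what it means for a surface to span a
boundary. In the formulation of Reifenberg \cite{Reifenberg}, surfaces are just
compact sets, and a set spans the boundary when certain prescribed cycles of the
boundary become homologous to zero in it.

Reifenberg found a spanning set of least measure when the coefficient group is
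compact. Fang \cite{Fang} did so for every abelian group, and for a large class
of anisotropic energies. The purpose of this text is to give a short proof of
Fang's theorem. We first state it, and then compare the argument with the
earlier ones.

Throughout, $0<d<n$ are integers, $B\subset\R^n$ is compact, $G$ is an abelian
group, and $L$ is a subgroup of the \v{C}ech homology group
$\check H_{d-1}(B;G)$.

\begin{definition}
A compact set $S$ with $B\subset S\subset\R^n$ \emph{spans} $L$ if the
homomorphism $\check H_{d-1}(B;G)\to\check H_{d-1}(S;G)$ induced by inclusion
vanishes on $L$. The class of these sets is denoted by $\cF=\cF(B,G,L)$.
\end{definition}

Let $\Hd$ be the Hausdorff measure, defined with the sums
$\sum_j\diam(U_j)^d$. A set is \emph{rectifiable} if countably many Lipschitz
images of $\R^d$ cover $\Hd$-almost all of it. A Borel set $A$ with
$\Hd(A)<\infty$ splits, uniquely up to null sets, into a rectifiable Borel set
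$A_{rec}$ and a purely unrectifiable Borel set $A_{irr}$. An \emph{integrand} is
a continuous function $F$ on $\R^n\times G(n,d)$ that lies between two positive
constants; here $G(n,d)$ is the Grassmannian. Given also $\kappa>0$, the energy
of $A$ is
\[
\FF(A)=\int_{A_{rec}}F(x,T_xA_{rec})\,d\Hd(x)+\kappa\,\Hd(A_{irr}),
\]
where $T_x$ denotes the approximate tangent plane. Sets of infinite measure have
infinite energy.

Let $D$ be the intersection of a closed ball $\cB(x,r)$ with a $d$-plane through
$x$, and let $\partial D$ be its boundary in that plane. We say that a compact
set $X\subset\cB(x,r)$ \emph{fills} $\partial D$ if no Lipschitz map
$\R^n\to\R^n$ that fixes every point of $\partial D$ sends $X$ into
$\partial D$. The integrand $F$ belongs to the class $\mathfrak F$ if for each
$x$ there is a function $\eps(x,r)$, tending to $0$ with $r$, such that
\begin{equation}\label{eq:ell}
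\FF(D)\le\FF(X)+\eps(x,r)\,r^d
\end{equation}
for all small $r$, all such discs $D$, and all \emph{rectifiable} $X$ that fill
$\partial D$.

\begin{theorem}[Fang \cite{Fang}]\label{thm:main}
Let $F\in\mathfrak F$ and $\kappa>0$, and assume that
\[
m=\inf\{\FF(S\sm B): S\in\cF(B,G,L)\}
\]
is finite. Then $\FF(E\sm B)=m$ for some $E\in\cF(B,G,L)$.
\end{theorem}

Nothing is assumed about the regularity or the measure of $B$. The competitors
need not be rectifiable, nor lie in a common ball.

Elliptic integrands were brought into this problem by Almgren \cite{Almgren},
and De Pauw \cite{DePauw} treated curves in $\R^3$ with $G=\Z$. Fang's proof
uses the adapted polyhedral complexes of Feuvrier \cite{Feuvrier} to build a
minimizing sequence of uniformly quasiminimal sets. It then calls on the
regularity theory and the limit theorems for such sets \cite{DS,David}.

Several other approaches have appeared since. Fang and Kolasi\'nski \cite{FK}
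carried out Almgren's plan, with varifolds and a smooth deformation theorem.
Harrison and Pugh \cite{HP} treated rectifiable competitors by means of
Reifenberg regular sequences. De Lellis, Ghiraldin and Maggi \cite{DGM}, and De
Philippis, De Rosa and Ghiraldin \cite{DDG1,DDG2}, studied the weak limit of the
energy measures of a minimizing sequence. In \cite{DDG2} this solves the
Reifenberg problem for compact $G$ and integrands with the atomic condition,
through an anisotropic form of Allard's rectifiability theorem. Labourie
\cite{Lab2} extended the method to all groups, using his theory of
quasiminimizing sequences \cite{Lab1}. In \cite{FK} and \cite{Lab2} ellipticity
is also required against unrectifiable sets; that this costs nothing for
Almgren's integrands is a further theorem of De Rosa and Kolasi\'nski \cite{DK}.

\medskip
We also take a weak limit of measures. Two observations make the proof short.

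The first concerns the deformation. The existence proofs just described use, in
general codimension, a form of the Federer--Fleming projection, which is built
by successive radial projections in the faces of a complex. We use instead the
map $x\mapsto(f(x_1),\dots,f(x_n))$, where $f$ is a steep staircase function.
When the grid is translated at random, the $n$ coordinates are stretched
independently, each by a factor of mean $1$. This controls the measure of the
image of any set, rectifiable or not, however steep $f$ is. The resulting
Lemma~\ref{lem:cut} gives the lower density bound, the spanning property and the
rectifiability of the limit.

The second is that unrectifiable competitors require no new construction. We add
most of the rectifiable part of a competitor to the boundary, and solve the
problem for this larger boundary with $F\equiv1$ and a very small $\kappa$. The
solution is a rectifiable competitor for the original problem, with hardly more
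energy.

The other ideas are borrowed. Averaging over translations of a grid goes back to
Federer and Fleming \cite{FF}; see also White \cite{White}. Coordinatewise
staircase maps are a known way to bound covering dimension (see \cite{Hessian}
for a recent instance), and similar maps occur in the study of Sobolev mappings
\cite{BL}. The iteration that gives the density bound follows \cite{DS,DDG1}.
Trimming a minimizing sequence by pushing it into a $(d-1)$-skeleton is done in
\cite{DDG2}, and the reason why this works for every $G$ is the one used in
\cite{Lab2}. Deriving rectifiability from the projection theorem goes back to
\cite{Almgren}. The flattening in an annulus in Theorem~\ref{thm:lsc} is adapted
from the proof of lower semicontinuity in \cite{Fang}. No result of these papers
is used below.

\section{Existence of minimizers under \v{C}ech spanning conditions}

Besides basic measure theory, we use the following four classical facts. In
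(b)--(d), $A\subset\R^n$ is a Borel set with $\Hd(A)<\infty$. Weak convergence
of measures is tested on continuous functions with compact support.

\begin{enumerate}[\rm (a)]
\item For every abelian group $G$, \v{C}ech homology is a functor on compact
spaces, and on finite polyhedra it agrees naturally with cellular homology. For
a decreasing sequence of compact sets,
$\check H_*(\bigcap_jS_j;G)=\varprojlim\check H_*(S_j;G)$
\cite[Chapters IX and X]{ES}.
\item (Besicovitch--Federer) For almost every $V\in G(n,d)$, the orthogonal
projection $P_V$ satisfies $\Hd(P_V(A_{irr}))=0$ \cite[Theorem 18.1]{Mattila}.
\item For $\Hd$-almost every $x\notin A$, we have $\Hd(A\cap\cB(x,r))=o(r^d)$ as
$r\to0$ \cite[Theorem 6.2]{Mattila}.
\item Let $A$ be rectifiable, let $\mu$ be a finite Borel measure, and let
$\theta\,\Hd|_A$ be the absolutely continuous part of $\mu$ with respect to
$\Hd|_A$. For $\Hd$-almost every $x\in A$, the measures
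$r^{-d}\mu(x+r\,\cdot\,)$ converge weakly to $\theta(x)\,\Hd|_{T_xA}$ as
$r\to0$. This is the existence of approximate tangent planes, together with the
differentiation theorem, which makes the singular part negligible
\cite[Theorems 2.83 and 2.22]{AFP}.
\end{enumerate}

We assume that $B\ne\emptyset$, since otherwise the empty set is a minimizer. We
write $K^\delta=\{x:\dist(x,K)\le\delta\}$, and we fix $\Lambda\ge1$ such that
$F$ and $\kappa$ lie between $\Lambda^{-1}$ and $\Lambda$. Thus
$\Lambda^{-1}\Hd\le\FF\le\Lambda\Hd$.

\begin{lemma}\label{lem:top}
A compact set $X\supset B$ belongs to $\cF$ in each of the following cases:
\begin{enumerate}[\rm (1)]
\item there are $S\in\cF$ and a continuous map $S\to X$ that is the identity
on $B$;
\item $X$ is the intersection of a decreasing sequence in $\cF$;
\item $X\cup Y\in\cF$, where $Y$ is a finite union of $(d-1)$-dimensional faces
of a cubical grid.
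\end{enumerate}
\end{lemma}

\begin{proof}
Cases (1) and (2) are immediate from (a). For (3), subdivide the grid dyadically
$j$ times, and let $P_j$ be the union of the closed cubes that meet $X$. By (1),
$P_j\cup Y\in\cF$. The cubical complexes $P_j$ and $P_j\cup Y$ have the same
$d$-cells, so a cellular $(d-1)$-cycle of $P_j$ that bounds in $P_j\cup Y$
already bounds in $P_j$. Hence $P_j\in\cF$. The sets $P_j$ decrease to $X$, and
(2) applies.
\end{proof}

\begin{definition}
Given orthonormal coordinates on $\R^n$ and a set $I$ of $d$ indices, let
$p_I(x)=(x_i)_{i\in I}\in\R^d$. The \emph{shadow} of a compact set $A$ is
\[
\sh(A)=\inf\sum_{I}\mathcal L^d(p_I(A)),
\]
where $\mathcal L^d$ is Lebesgue measure and the infimum is over all choices of
orthonormal coordinates.
\end{definition}

The shadow is monotone in $A$. For a random orthonormal basis each coordinate
$d$-plane is uniformly distributed, so (b) gives
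\begin{equation}\label{eq:sh1}
\sh(A)\le2^n\,\Hd(A_{rec})\qquad\text{if }\Hd(A)<\infty.
\end{equation}
If compact sets $A_j$ decrease to $A$, then $p_I(A_j)$ decreases to $p_I(A)$,
and therefore
\begin{equation}\label{eq:sh2}
\sh(A)=\inf_j\sh(A_j).
\end{equation}

The next lemma is the main step. A piece with a small shadow can be cut out of a
spanning set, and the cost depends only on a collar around the piece.

\begin{lemma}\label{lem:cut}
Set $c_0=\frac12(4\sqrt n)^{-d}$ and $C_0=2\cdot4^nn^{d/2}$. Let $S\in\cF$, let
$K\neq\emptyset$ be compact, and let $\delta>0$. Suppose that
\[
K^\delta\cap B=\emptyset\qquad\text{and}\qquad\sh(S\cap K^\delta)<c_0\delta^d.
\]
Then there is $S'\in\cF$ such that $S'\cap K=\emptyset$,
$S'\sm K^\delta=S\sm K^\delta$, and
\begin{equation}\label{eq:cut}
\Hd(S'\cap K^\delta)\le C_0\,\Hd(S\cap K^\delta\sm K).
\end{equation}
If $S\sm B$ is rectifiable, so is $S'\sm B$.
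\end{lemma}

\begin{proof}
After a dilation, $\delta=4\sqrt n$ and $\sh(S\cap K^\delta)<\frac12$. By
\eqref{eq:sh2} we can choose $\tau\in(0,1)$ and orthonormal coordinates such
that
\begin{equation}\label{eq:Z}
\sum_I\mathcal L^d(p_I(Z))<\tfrac12,\qquad\text{where }
Z=(S\cap K^\delta)^{\tau\sqrt n}.
\end{equation}
Define the staircase function $f:\R\to\R$ by
\[
f(j+s)=j+\min(s/\tau,1)\qquad(j\in\Z,\ 0\le s\le1).
\]
It is Lipschitz and nondecreasing, $f(s)-s$ is $1$-periodic and bounded by $1$,
and $f(s)$ is an integer unless $s\in\Z+(0,\tau)$.

Put $u=\dist(\cdot,K)$. Let $\eta:\R^n\to[0,1]$ be $n^{-1/2}$-Lipschitz, equal
to $1$ on $\{u\le\delta/2\}$ and to $0$ on $\{u\ge3\delta/4\}$. For
$a\in[0,1]^n$ define the Lipschitz maps
\[
\sigma_a(x)=\bigl(a_i+f(x_i-a_i)\bigr)_{1\le i\le n},\qquad
\phi_a(x)=x+\eta(x)\bigl(\sigma_a(x)-x\bigr).
\]
Let $W=S\cap\{\delta/2\le u\le\delta\}$ and
\[
S_a=\phi_a(S\cap\{u\ge\delta/2\})=(S\sm K^\delta)\cup\phi_a(W).
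\]
The map $\phi_a$ fixes $\{u\ge3\delta/4\}$ and moves no point by more than
$\sqrt n=\delta/4$, so $\phi_a(W)\subset K^\delta\sm K$. Hence the compact set
$S_a$ misses $K$ and agrees with $S$ outside $K^\delta$. Also
$S_a\sm B\subset\phi_a(S\sm B)$, which gives the statement on rectifiability. It
remains to find $a$ such that $S_a\in\cF$ and $\Hd(\phi_a(W))\le C_0\Hd(W)$.

Call $a$ \emph{good} if $p_I(a)\notin p_I(Z)+\Z^d$ for every $I$. By
\eqref{eq:Z}, the good points of $[0,1]^n$ form a set of measure greater than
$\frac12$. Let $a$ be good and $x\in S\cap K^\delta$. If $f(x_i-a_i)\notin\Z$
for all $i$ in a set $I$ of $d$ indices, then $p_I(a)\in p_I(x-v)+\Z^d$ for some
$v\in[0,\tau]^n$. This is impossible, because $x-v\in Z$. So at most $d-1$
coordinates of $\sigma_a(x)-a$ are not integers, which means that $\sigma_a(x)$
lies in the $(d-1)$-skeleton of the grid with vertices $a+\Z^n$. Since
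$\phi_a=\sigma_a$ on $\{u\le\delta/2\}$, we get $\phi_a(S)\subset S_a\cup Y$ for
a finite union $Y$ of $(d-1)$-faces. By Lemma~\ref{lem:top}(1) and (3),
$S_a\in\cF$ for every good $a$.

To estimate the measure, consider a cube $Q=\prod_i[s_i,s_i+\rho]$ with
$\rho>0$. The $i$-th coordinate of $\sigma_a$ oscillates on $Q$ by
\[
\omega_i=f(s_i+\rho-a_i)-f(s_i-a_i).
\]
This depends on $a$ only through $a_i$, and $\int_0^1\omega_i\,da_i=\rho$
because $f(s)-s$ is $1$-periodic. The identity
\begin{multline*}
\phi_a(x)-\phi_a(y)=(1-\eta(x))(x-y)+\eta(x)\bigl(\sigma_a(x)-\sigma_a(y)\bigr)\\
+(\eta(x)-\eta(y))\bigl(\sigma_a(y)-y\bigr)
\end{multline*}
shows that the $i$-th coordinate of $\phi_a$ oscillates on $Q$ by at most
$2\rho+\omega_i$. So $\phi_a(Q)$ is covered by at most
$N_Q(a)=\prod_i(3+\omega_i/\rho)$ cubes of side $\rho$, and by Fubini's theorem
\[
\int_{[0,1]^n}N_Q(a)\,da=4^n.
\]
For each $j\geq 1$, cover $W$ by a countable family $\mathcal Q_j$ of such
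cubes, with sides $\rho_Q\le1/j$ and $\sum_Q\rho_Q^d\le\Hd(W)+1/j$. Then
\[
\Hd(\phi_a(W))\le h(a):=\liminf_{j\to\infty}\sum_{Q\in\mathcal Q_j}
N_Q(a)\,(\sqrt n\,\rho_Q)^d,
\]
and Fatou's lemma gives $\int_{[0,1]^n}h\le\frac12C_0\Hd(W)$. Hence
$h(a)\le C_0\Hd(W)$ for some good $a$, and we take $S'=S_a$.
\end{proof}

Suppose from now on that $m<\infty$. A \emph{minimizing sequence} is a sequence
of sets $S_k\in\cF$ whose energies $\FF(S_k\sm B)$ are finite and tend to $m$.
We say that it has \emph{limit} $\mu$ if the Borel measures
\[
\mu_k(V)=\FF(V\cap S_k\sm B)
\]
converge weakly to $\mu$ in $\R^n$. In that case $\mu(\R^n)\le m$. Every
minimizing sequence has a subsequence with a limit. The following proposition
holds for any integrand.

\begin{proposition}\label{prop:limit}
Let $(S_k)$ be a minimizing sequence with limit $\mu$, and let
$E=B\cup\spt\mu$.
\begin{enumerate}[\rm (1)]
\item There is $c>0$ such that $\mu(\cB(x,r))\ge cr^d$ whenever $x\in E$ and
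$0<r<\dist(x,B)$. The set $E$ is compact and $\Hd(E\sm B)<\infty$.
\item For every $\eps>0$ there is a minimizing sequence with limit $\mu$ whose
terms lie in $E^{2\eps}$. If the sets $S_k$ are rectifiable outside $B$, so are
the new ones.
\item $E\in\cF$, and $E\sm B$ is rectifiable.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C_1=\Lambda^2C_0$ and $\lambda=1-1/C_1\in(0,1)$. We claim that, if
$0<2\delta<r<\dist(x,B)$ and $\sh(S_k\cap\cB(x,r))<c_0\delta^d$ for all large
$k$, then
\begin{equation}\label{eq:decay}
\mu(\cB(x,r-2\delta))\le\lambda\,\mu(\cB(x,r)).
\end{equation}
Indeed, Lemma~\ref{lem:cut} with $K=\cB(x,r-\delta)$ gives
\[
m\le\mu_k(\R^n)-\mu_k(K^\delta)+C_1\bigl(\mu_k(K^\delta)-\mu_k(K)\bigr).
\]
Thus $\mu_k(K)\le\lambda\mu_k(K^\delta)+o(1)$, and \eqref{eq:decay} follows in
the limit. The claim applies equally to any other minimizing sequence with
limit $\mu$.

\smallskip
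(1) Let $x\in E$ and $0<r<\dist(x,B)$. Put $c_1=c_0/(2^n\Lambda)$,
$q=\lambda^{1/d}$, and
\[
r_j=\tfrac12(1+q^j)r,\qquad
\delta_j=\tfrac12(r_j-r_{j+1})=\tfrac14(1-q)q^jr\qquad(j\ge0).
\]
Suppose that $\mu(\cB(x,r_j))<c_1\delta_j^d$. The same holds for $\mu_k$ when
$k$ is large, so $\sh(S_k\cap\cB(x,r_j))<c_0\delta_j^d$ by \eqref{eq:sh1}. Then
\eqref{eq:decay} yields
\[
\mu(\cB(x,r_{j+1}))<\lambda c_1\delta_j^d=c_1\delta_{j+1}^d.
\]
If $\mu(\cB(x,r))<c_1\delta_0^d$, induction would therefore give
$\mu(\cB(x,r/2))=0$, although $x\in\spt\mu$. This proves the lower bound, with
$c=c_1((1-q)/4)^d$.

It follows that $c\dist(x,B)^d\le m$ on $E$, so $E$ is compact. By the
$5r$-covering lemma, $E\sm B$ is covered by balls $\cB(x_i,5s_i)$ with centers
in $E\sm B$ and radii as small as we wish, where the balls $\cB(x_i,s_i)$ are
disjoint and miss $B$. Since $c\sum_is_i^d\le m$, we get
$\Hd(E\sm B)\le10^dm/c$.

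\smallskip
(2) Let
\[
U=\{\dist(\cdot,E)<\eps\},\qquad K=\{\dist(\cdot,E)=2\eps\},\qquad
N=E^{3\eps}\sm U.
\]
Every compact set disjoint from $U$ is $\mu$-null, so its $\mu_k$-measure tends
to $0$. In particular $\Hd(S_k\cap N)\to0$, and the measures $\mu_k|_U$ still
converge weakly to $\mu$. Since $K^\eps\subset N$, \eqref{eq:sh1} allows us to
apply Lemma~\ref{lem:cut} with $\delta=\eps$ for large $k$. We obtain sets
$S_k'\in\cF$ that miss $K$, agree with $S_k$ in $U$, and satisfy
\[
\Hd(S_k'\cap N)\le(1+C_0)\Hd(S_k\cap N)\to0.
\]
As $S_k'$ misses $K$, the set $S_k''=S_k'\cap E^{2\eps}$ is open and closed in
$S_k'$. Sending the rest of $S_k'$ to a point of $B$ defines a continuous map,
so $S_k''\in\cF$ by Lemma~\ref{lem:top}(1). The sets $S_k''$ agree with $S_k$ in
$U$, and their measure outside $U$ tends to $0$. They form the required
sequence.

\smallskip
(3) By (2) and Lemma~\ref{lem:top}(1), $E^{2\eps}\in\cF$ for all $\eps>0$. So
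$E\in\cF$ by Lemma~\ref{lem:top}(2).

Suppose that $A=E\sm B$ is not rectifiable. By (c), applied to $A_{rec}$, there
is $x\in A_{irr}$ with $\Hd(A_{rec}\cap\cB(x,r))=o(r^d)$. Fix $t\in(0,\frac12)$
with $(1-2t)^d>\lambda$. For every small $r$, \eqref{eq:sh1} gives
$\sh(E\cap\cB(x,r))<c_0(tr)^d$. By \eqref{eq:sh2} this remains true with
$E^{2\eps}$ in place of $E$, for some $\eps>0$ that depends on $r$. We apply
\eqref{eq:decay} to the sequence given by (2), and find that
\[
\mu(\cB(x,(1-2t)r))\le\lambda\,\mu(\cB(x,r))\qquad\text{for all small }r.
\]
Iterating this and using (1), we get $c(1-2t)^{jd}r^d\le\lambda^jm$ for all $j$,
which contradicts the choice of $t$.
\end{proof}

For the area integrand, \eqref{eq:ell} holds even when $X$ is not rectifiable,
whatever the value of $\kappa$.

\begin{lemma}\label{lem:area}
If $X$ fills $\partial D$ and $\Hd(X)<\infty$, then $\Hd(D)\le\Hd(X_{rec})$.
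\end{lemma}

\begin{proof}
We may assume that $D$ is centered at $0$; let $T$ be its plane. By (b), there
are planes $V$ arbitrarily close to $T$ with $\Hd(P_V(X_{irr}))=0$. The map
$p=(P_V|_T)^{-1}\circ P_V$ is a linear projection onto $T$. Suppose that $p(X)$
misses a point $z\in D\sm\partial D$. Then $p$, followed by the central
projection of $T\sm\{z\}$ from $z$ onto $\partial D$, is Lipschitz on the
compact set $X\cup\partial D$ and fixes $\partial D$. A Lipschitz extension to
$\R^n$ shows that $X$ does not fill $\partial D$, a contradiction. Hence
$\Hd(D)\le\Hd(p(X))\le\|p\|^d\Hd(X_{rec})$, and $\|p\|\to1$ as $V\to T$.
\end{proof}

We can now prove lower semicontinuity along minimizing sequences.

\begin{theorem}\label{thm:lsc}
Let $(S_k)$, $\mu$ and $E$ be as in Proposition~\ref{prop:limit}. Assume that
either
\begin{enumerate}[\rm (i)]
\item $F\equiv1$, or
\item $F\in\mathfrak F$ and every $S_k\sm B$ is rectifiable.
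\end{enumerate}
Then $\FF(E\sm B)=m$.
\end{theorem}

\begin{proof}
Apply (d) to $\mu$ and the rectifiable set $E\sm B$. Let $x\in E\sm B$ be a
point where the convergence in (d) holds, and let $T$ be the tangent plane
there. It is enough to show that $F(x,T)\le\theta(x)$, since then, as $E\in\cF$,
\[
m\le\FF(E\sm B)\le\int_{E\sm B}\theta\,d\Hd\le\mu(\R^n)\le m.
\]

Assume that $x=0$, and write $\theta=\theta(0)$ and $y^\perp=y-P_Ty$. By
Proposition~\ref{prop:limit}(1), $\theta>0$. Put $C_2=2^d\Lambda^2$, and fix
$t\in(0,\frac14)$ so small that $\beta=(1+2t)^d-(1-2t)^d$ satisfies
$C_2\beta<1$. Let
\[
D_r=T\cap\cB(0,r),\qquad A_r=\{y:(1-2t)r\le|y|\le(1+2t)r\}.
\]
By (d), as $r\to0$,
\begin{equation}\label{eq:blow}
\frac{\mu(B(0,r))}{\Hd(D_r)}\to\theta,\qquad
\frac{\mu(\cB(0,r))}{\Hd(D_r)}\to\theta,\qquad
\frac{\mu(A_r)}{\Hd(D_r)}\to\beta\theta.
\end{equation}
For all small $r$, the ball $\cB(0,3r)$ misses $B$, and
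\begin{gather}
C_2\,\mu(A_r)<\mu(B(0,r)),\label{eq:ann}\\
E\cap\cB(0,2r)\subset\{y:|y^\perp|<tr\}.\label{eq:slab}
\end{gather}
Here \eqref{eq:ann} follows from \eqref{eq:blow}. If \eqref{eq:slab} failed,
Proposition~\ref{prop:limit}(1) would give the set
$\{z:|z|\le3r,\ |z^\perp|\ge tr/2\}$ a $\mu$-measure of at least $c(tr/2)^d$,
whereas by (d) its measure is $o(r^d)$.

Fix such an $r$, and let $\Sigma=\{y:|y^\perp|\le tr\}$. By \eqref{eq:slab} and
compactness, $E^{2\eps}\cap\cB(0,2r)\subset\Sigma$ for some $\eps>0$. By
Proposition~\ref{prop:limit}(2) we may thus assume, without changing $\mu$, that
$S_k\cap\cB(0,2r)\subset\Sigma$ for all $k$.

Let $\chi:\R^n\to[0,1]$ be $(tr)^{-1}$-Lipschitz, equal to $1$ where
$(1-t)r\le|y|\le(1+t)r$ and to $0$ outside $A_r$. Set
\[
\psi(y)=y-\chi(y)y^\perp,\qquad Y_k=\psi(S_k)\cup\partial D_r,\qquad
X_k=Y_k\cap\cB(0,r).
\]
Then $Y_k\in\cF$. The map $\psi$ is the identity outside $A_r$ and is
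$2$-Lipschitz on $\Sigma$. Hence, for every Borel set $V$,
\begin{equation}\label{eq:Y}
\FF(V\cap Y_k\sm B)\le\mu_k(V)+C_2\,\mu_k(A_r).
\end{equation}
Moreover $\psi$ moves the points of $S_k$ by at most $tr$. So if $y\in S_k$ and
$|\psi(y)|=r$, then $\chi(y)=1$ and $\psi(y)\in T$. In other words,
$Y_k\cap\partial B(0,r)=\partial D_r$.

We claim that $X_k$ fills $\partial D_r$ for large $k$. If it does not, some
Lipschitz map $g$ fixes $\partial D_r$ and sends $X_k$ into $\partial D_r$. The
closed sets $X_k$ and $Y_k\sm B(0,r)$ meet in $\partial D_r$, so the map equal
to $g$ on the first and to the identity on the second is continuous. By
Lemma~\ref{lem:top}(1), $Y_k\sm B(0,r)\in\cF$, and \eqref{eq:Y} gives
\[
m\le\mu_k(\R^n)-\mu_k(B(0,r))+C_2\,\mu_k(A_r).
\]
If this happened for infinitely many $k$, we would get
$\mu(B(0,r))\le C_2\mu(A_r)$, contrary to \eqref{eq:ann}. The claim follows.

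Inequality \eqref{eq:ell} therefore holds for $X_k$. In case (i) it holds with
$\eps(0,r)=0$ by Lemma~\ref{lem:area}, and in case (ii) it holds because $X_k$
is rectifiable. We combine it with \eqref{eq:Y} and let $k\to\infty$:
\[
\FF(D_r)\le\mu(\cB(0,r))+C_2\,\mu(A_r)+\eps(0,r)\,r^d.
\]
This is true for all small $r$. Divide by $\Hd(D_r)$ and let $r\to0$. By
\eqref{eq:blow} and the continuity of $F$, we obtain
$F(0,T)\le(1+C_2\beta)\theta$. Finally $\beta\to0$ as $t\to0$.
\end{proof}

The main theorem follows by applying the two cases in turn.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$, and take $S\in\cF$ with $\FF(S\sm B)<m+\eps$. Put $A=S\sm B$.
Choose a compact set $R\subset A_{rec}$ and a number $\kappa'>0$ such that
\begin{equation}\label{eq:aux}
\Hd(A_{rec}\sm R)+\kappa'\,\Hd(A_{irr})<\eps.
\end{equation}
Let $B'=B\cup R$, and let $L'$ be the image of $L$ in $\check H_{d-1}(B';G)$. By
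functoriality, $\cF(B',G,L')$ consists of the members of $\cF$ that contain $R$.

Consider the problem with boundary $B'$, subgroup $L'$, integrand $1$ and weight
$\kappa'$. The set $S$ is a competitor, and its energy for this problem is the
left-hand side of \eqref{eq:aux}. So the infimum is less than $\eps$.
Proposition~\ref{prop:limit} and Theorem~\ref{thm:lsc}(i), applied to this
problem, give $S'\in\cF(B',G,L')$ such that $S'\sm B'$ is rectifiable and
$\Hd(S'\sm B')<\eps$. Then $S'\in\cF$, the set $S'\sm B=R\cup(S'\sm B')$ is
rectifiable, and for the original energy
\[
\FF(S'\sm B)\le\FF(R)+\Lambda\eps\le m+(1+\Lambda)\eps.
\]

Since $\eps$ is arbitrary, the original problem has a minimizing sequence whose
terms are rectifiable outside $B$. Pass to a subsequence with a limit $\mu$, and
let $E=B\cup\spt\mu$. Then $E\in\cF$ by Proposition~\ref{prop:limit}(3), and
$\FF(E\sm B)=m$ by Theorem~\ref{thm:lsc}(ii).
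\end{proof}

\end{document}
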